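# On the shape of long principal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ have a smooth positive density $\rho$ on a smooth simply connected planar domain. We describe, for large $L$, the curves of length at most $L$ that minimize $\mathbb E[d(X,\operatorname{Im}f)^p]$. For $p=2$ these are the length-constrained principal curves of $X$.

Suppose that $X$ is uniform on a disc or, more generally, that the domain is a geodesic disc for the metric $\rho^{2/(p+1)}|dx|^2$. We show that every minimizer is then, up to an arbitrarily small fraction of its length, a union of boundedly many spirals. These densities are exactly those for which the first-order asymptotic formula for the minimum has relative error $O(L^{-2})$. For all others, the error is larger by a power of $L$. For constant densities, the results also hold for the average-distance problem among connected sets.

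## 1 Introduction

### 1.1 Context of the problem and motivation

Given a random vector $X$ in $\mathbb R^2$ and $p\ge1$, consider the problem

$$\text{minimize }\ \mathbb E[d(X,\Sigma)^p]\ \text{ over the images }\Sigma\text{ of curves of length at most }L.\tag{1}$$

For $p=2$, the solutions are the principal curves of Kégl et al. (2000), a variational substitute for the self-consistent curves of Hastie and Stuetzle (1989). With compact connected sets in place of curves, (1) is the average-distance problem of Buttazzo, Oudet and Stepanov (2002).

The local properties of minimizers have been much studied. Delattre and Fischer (2020) prove that principal curves have finite curvature, satisfy an Euler–Lagrange equation and, if open and planar, are injective. Their global shape is known in very few cases. To our knowledge, it has not been described at large length for any planar density, even the uniform one on a disc. For networks, the question of how the shape evolves with $L$ is raised by Aldous and Barthelemy (2019).

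The first-order asymptotics cannot answer this question. Combs, meanders and spirals with the right spacing all have the same cost to leading order, so the shape is decided by the remainder.

### 1.2 Description of our results

We call a density *round* if its domain is a geodesic disc for the metric $\rho^{2/(p+1)}|dx|^2$. Smooth positive radial densities on a disc are round. We prove three results.

- The relative remainder in the first-order formula is always $O(L^{-1})$. It is $O(L^{-2})$ if and only if the density is round, and otherwise it is at least $cL^{-27/14}$.
- Away from the boundary, and outside a set of area $O(1/L)$, a minimizer is locally close to a family of equidistant parallel lines.
- For a round density, every long minimizer is a spiral pattern, with a number of arms and of defects bounded independently of $L$.

In particular, long optimal networks in a disc branch only inside boundedly many discs of radius $O(1/L)$.

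### 1.3 Comparison with previous results

Mosconi and Tilli (2005) obtained the leading term of the minimum and the limiting density of length for connected sets. We keep track of the loss in their tube inequality, using the upcrossing count behind the Hotelling–Naiman inequality (Naiman, 1986).

A curve is known to be optimal for the uniform law on a thin tube around itself (Tilli, 2010; Delattre and Fischer, 2020). On the sphere, Pimentel (2026) identifies minimizers of the mean distance at a special sequence of lengths, using the ropes of Gerlach and von der Mosel (2011). In these examples the tube inequality is an equality. Here it is not, and we must control defects. For the local theory, see also Lu and Slepčev (2016) and O'Brien, Kobayashi and Kim (2025).

Rigidity of stripe patterns with small energy is known in models of Aviles–Giga type (Jabin, Otto and Perthame, 2002; Peletier and Veneroni, 2010; Goldman et al., 2021). We do not use these results, since (1) does not penalize moderate bending. We follow almost straight paths across the stripes instead, an idea related to the use of gradient lines by Lorent (2012).

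### 1.4 Organization of the paper

Notation is fixed in Section 2. Section 3 states the three theorems and proves the first two. Section 4 applies the same tools to obtain the spirals, and Section 5 gives examples.

## 2 Definitions and notation

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with $C^\infty$ boundary. Let $\rho\in C^\infty(\overline\Omega)$ be a positive probability density, and fix $p\geq1$. Extend $\rho$ to a smooth positive function on $\mathbb R^2$ which is constant near infinity, and constant everywhere if it is constant on $\Omega$. Set

$$\Delta(\Sigma)=\int_\Omega d(x,\Sigma)^p\rho(x)\,dx,\qquad G(L)=\min_{\Sigma\in\mathcal C_L}\Delta(\Sigma).$$

Here $\mathcal C_L$ is any one of the following classes:

- the images of curves of length at most $L$;
- the images of closed curves of length at most $L$;
- when $\rho$ is constant, the compact connected sets with $\mathcal H^1(\Sigma)\le L$.

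Minimizers exist (Kégl et al., 2000; Buttazzo, Oudet and Stepanov, 2002), and we call them *optimal sets*. Put

$$w=\rho^{1/(p+1)},\quad A=\int_\Omega w,\quad \varepsilon=\frac A{2L},\quad h=\frac{\varepsilon}{w},\quad\lambda=\frac{2p\,\varepsilon^{p+1}}{p+1},$$

$$G_0(L)=\varepsilon^pA-\lambda L=\frac{A^{p+1}}{(p+1)(2L)^p}.$$

Note that $\int_\Omega\rho h^p=\varepsilon^pA$. The expected spacing of an optimal set near $x$ is $2h(x)$. This is $2\varepsilon$ in the conformal metric $\mathfrak g=w^2|dx|^2$, whose distance is denoted by $d_{\mathfrak g}$. Geodesics always refer to $\mathfrak g$, while balls $B(x,s)$ are Euclidean.

The density is **round** if, for some $o\in\Omega$ and $R>0$, the exponential map of $\mathfrak g$ at $o$ is a diffeomorphism from the closed disc of radius $R$ onto $\overline\Omega$. In that case, $(r,\theta)$ denote geodesic polar coordinates about $o$.

The letters $c,C$ denote positive constants independent of $L$, and $L$ is always large. Sequences are sequences of optimal sets with $L\to\infty$. We often omit the index, and pass to subsequences freely.

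## 3 Main results and proofs

### 3.1 Main theorems and comments

**Theorem 3.1.** *Write $G(L)=G_0(L)(1+\mathcal R(L))$. For large $L$:*

1. *$-CL^{-2}\le\mathcal R(L)\le CL^{-1}$;*
2. *if $\rho$ is round, then $|\mathcal R(L)|\le CL^{-2}$;*
3. *if $\rho$ is not round, then $\mathcal R(L)\ge cL^{-27/14}$.*

**Theorem 3.2.** *For every $\delta>0$ there is $K$ such that, for large $L$, each optimal set $\Sigma$ has the following property outside at most $KL$ discs of radius $\varepsilon$. If $x\in\Omega$ and $d(x,\partial\Omega)\ge K\varepsilon$, there is a family $F$ of parallel lines with spacing $2h(x)$ such that*

$$|d(\cdot,\Sigma)-d(\cdot,F)|\le\delta h(x)\quad\text{on }B(x,h(x)/\delta).$$

*If $\rho$ is round, $K$ discs suffice.*

**Theorem 3.3.** *Let $\rho$ be round. For every $\delta>0$ there is $K$ such that, for large $L$, each optimal set $\Sigma$ has the following properties.*

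1. *Outside $K$ discs of radius $\varepsilon$, it is locally a Lipschitz arc, without endpoints or branch points.*
2. *It contains at most $K$ non-overlapping arcs, of total length at least $(1-\delta)L$, each of which is a spiral $r=\varphi(\theta)$, with $\theta$ in an interval $I\subset\mathbb R$. More precisely, $|\varphi'|\le\delta$ and, for some integer $m$ with $1\le|m|\le K$,*

$$|\varphi(\theta+2\pi)-\varphi(\theta)-2m\varepsilon|\le2\delta|m|\varepsilon\qquad\text{whenever }\theta,\theta+2\pi\in I.$$

*Remark.* The integer $|m|$ is the number of interlaced arms. We do not determine its value, nor whether $L^{-1}$ is the true order of $\mathcal R(L)$ in the non-round case. The lower bound on $\rho$ is used throughout, so the Gaussian law on the whole plane is not covered.

**First insight into the proof.** The difference $\Delta-G_0$ controls a nonnegative measure that records overlaps and uncovered regions. Where this measure vanishes, the set is made of parallel lines, except near centres of U-turns. A degree argument shows that there are few such centres.

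A path that jumps from each strand to the next is then almost a geodesic, because any competing path must cross as many strands. Paths issued from the boundary therefore follow its normals, and they cannot cross. This forces roundness and determines the direction of the strands. Finally, connectedness prevents the strands from closing up.

### 3.2 Upper bounds

**Lemma 3.4.** *We have $G(L)\le G_0(L)+C\varepsilon^{p+1}$. If $\rho$ is round, then $G(L)\le G_0(L)+C\varepsilon^{p+2}$.*

*Proof.* We construct closed curves $\Gamma$ that are $C\varepsilon$-dense in $\Omega$. For the moment, $\varepsilon$ is a free parameter, with $h,\lambda$ defined from it.

*A local computation.* Suppose that, in $B(y,10h(y))$ with $y\in\Gamma$, we have $\Gamma=\{u\in\varepsilon+2\varepsilon\mathbb Z\}$ for a smooth function $u$. Assume that $|\nabla u|=w(y)(1+O(e))$, where $e\ge\varepsilon$, and that $e$ and $\varepsilon|\nabla^2u|$ are small.

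Following gradient lines shows that the distance from $x$ to a level set $\{u=b\}$ is $(1+O(e))|u(x)-b|/w(y)$. So the points projecting on $y$ form a normal segment with ends at distance $h(y)(1+O(e))$ from $y$. Let $\kappa$ be the curvature of $\Gamma$ at $y$. Per unit length of $\Gamma$, this segment contributes to $\int\rho\,(h^p-d(\cdot,\Gamma)^p)$ the amount

$$\int\rho\,(h^p-|s|^p)(1-\kappa s)\,ds=\lambda\big(1+O(e^2+\varepsilon^2|\kappa|)\big).\tag{2}$$

Indeed, the integrand is $O(e\varepsilon^p)$ near the ends. We may therefore integrate over $[-h(y),h(y)]$, where odd terms cancel.

*General case.* Cut $\Omega$ into finitely many small simply connected pieces, whose boundaries form a connected piecewise smooth network. In each piece, let $u$ be the $\mathfrak g$-distance to a nearby point outside its closure, plus a generic constant. The level arcs end on the network. After doubling suitable edges of the network, all degrees are even, so the union is the image of a closed curve $\Gamma$.

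Formula (2) applies with $e=\varepsilon$, except on a part of length $O(1)$ receiving area $O(\varepsilon)$. Integrating $1/(2h)$ over the same segments gives $\operatorname{length}(\Gamma)=A/(2\varepsilon)+O(1)$. Hence $\Delta(\Gamma)\le\varepsilon^pA/(p+1)+C\varepsilon^{p+1}$. Taking the parameter equal to $A/(2(L-C))$ proves the first bound.

*Round case.* Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and strictly increasing in between. Fix a large $\Lambda$. For $r\ge\Lambda\varepsilon$ and $|\theta|\le\pi$, set

$$u=R-r+4\varepsilon\,\chi\Big(\frac\theta{\alpha(r)}\Big),\qquad\alpha(r)^2=\frac{\varepsilon(R-r+\Lambda\varepsilon)}r.$$

This function is smooth modulo $4\varepsilon$. Put $\mu(r)=\min(r,R-r+\Lambda\varepsilon)$. The zone $\{|\theta|\le\alpha(r)\}$ has width of order $\sqrt{\varepsilon\mu}$, and $|\alpha'/\alpha|\le C/\mu$. In this zone,

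$$|\nabla u|=w(1+O(\varepsilon/\mu)),\qquad|\nabla^2u|\le C/\mu.$$

Elsewhere, $|\nabla u|=w$ and $|\nabla^2u|\le C/r$.

The set $\{u\in\varepsilon+2\varepsilon\mathbb Z\}\cap\overline\Omega$ consists of two spirals. They reach $\partial\Omega$ within $O(\varepsilon)$ of the point with $\theta=0$. Stop them near $r=2\Lambda\varepsilon$, at points depending continuously on $\varepsilon$. Join the two inner ends by a segment, and likewise the two outer ends. We obtain a closed curve $\Gamma_\varepsilon$ whose length is continuous in $\varepsilon$ and of order $1/\varepsilon$.

Formula (2) applies except on a part of length $O(\varepsilon)$ receiving area $O(\varepsilon^2)$. It also applies to the outermost turn, because $u\in2\varepsilon\mathbb Z$ on $\partial\Omega$ outside the zone. We can take $e=\varepsilon/\mu+\varepsilon$ within $C\varepsilon$ of the zone, and $e=\varepsilon$ elsewhere. Then

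$$\int_{\Gamma_\varepsilon}e^2\le C\varepsilon+\frac C\varepsilon\int_{\Lambda\varepsilon}^\infty\frac{\varepsilon^2}{\mu^2}\sqrt{\varepsilon\mu}\,d\mu\le C\varepsilon,\qquad\int_{\Gamma_\varepsilon}|\kappa|\le\frac C\varepsilon.$$

Thus $\Delta(\Gamma_\varepsilon)+\lambda\operatorname{length}(\Gamma_\varepsilon)\le\varepsilon^pA+C\varepsilon^{p+2}$. Choose the parameter so that the length is $L$. It is then of order $1/L$, and the maximum of $\varepsilon^pA-\lambda L$ over $\varepsilon>0$ is $G_0(L)$. ∎

From now on, $\varepsilon=A/(2L)$, the set $\Sigma$ is optimal, and $d=d(\cdot,\Sigma)$. By Lemma 3.4, $\sup_\Omega d\to0$.

### 3.3 The defect measure

We parametrize $\Sigma$ at unit speed by a map $\gamma$ on a rooted tree $\mathcal T$ of length at most $L$. For a curve, $\mathcal T$ is an interval. A continuum of finite length is, up to an $\mathcal H^1$-null set, a countable union of simple arcs, each meeting the preceding ones exactly at its initial point (Falconer, 1985, proof of Theorem 3.14). In that case $\mathcal T$ is obtained by gluing these arcs, and $\gamma(\mathcal T)$ is dense in $\Sigma$.

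Let $\ell$ be the image of the length measure of $\mathcal T$. Let $N(x,s)$ be the number of components of $\gamma^{-1}(B(x,s))$. Thus $N(x,s)\ge1$ exactly when $d(x)<s$.

**Lemma 3.5.** *For every Borel set $U$ and every $s>0$,*

$$\int_{\{d(x,U)\le s\}}N(x,s)\,dx\ge2s\,\ell(U).\tag{3}$$

*Moreover,*

$$\int_{\mathbb R^2}\rho(x)\int_0^{h(x)}ps^{p-1}N(x,s)\,ds\,dx\le\lambda L+C\varepsilon^{p+2}.\tag{4}$$

*Proof.* Orient $\mathcal T$ away from the root. Each component not containing the root begins at a point where $\gamma$ enters the ball. If $v$ is a unit vector with $\langle v,\gamma'(t)\rangle>0$, then $\gamma$ enters $B(\gamma(t)+sv,s)$ at $t$. The map $(t,v)\mapsto\gamma(t)+sv$ has Jacobian $s\langle v,\gamma'(t)\rangle$, so the area formula gives (3).

Put $\psi_x(y)=(h(x)^p-|x-y|^p)_+$. Counting upcrossings, the inner integral in (4) equals

$$\psi_x(\gamma(\text{root}))+\int_{\mathcal T}\big((\psi_x\circ\gamma)'\big)_+.$$

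We have $\int\rho(x)\psi_x(y)\,dx\le C\varepsilon^{p+2}$ for all $y$. In polar coordinates $x=y+sv$, the integral of $\rho(x)ps^p$ over $\{s<h(x)\}$ is $\frac\lambda2(1+\varepsilon\langle b(y),v\rangle+O(\varepsilon^2))$, for some bounded vector $b(y)$. The odd term cancels on integration in $v$. Hence, for every unit vector $\tau$,

$$\int\rho(x)|\partial_\tau\psi_x(y)|\,dx=2\lambda(1+O(\varepsilon^2)).$$

For a curve, (4) follows from $z_+=(|z|+z)/2$, since the signed term integrates to endpoint values. If $\rho$ is constant, then $\int\rho\,(\partial_\tau\psi_x(y))_+dx=\lambda$ exactly, and (4) holds for any tree. ∎

Define the **defect measure** by

$$\mathfrak D(U)=\varepsilon^{-p-2}\int_U\rho\Big[\mathbf 1_\Omega\,(d^p-h^p)_++\int_0^{h}ps^{p-1}\big(N(x,s)-\mathbf 1_\Omega\big)_+ds\Big]dx,$$

and put $M=1+\mathfrak D(\mathbb R^2)$. We have

$$d^p=h^p+(d^p-h^p)_+-\int_0^hps^{p-1}\min(N,1)\,ds.$$

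Together with (4), this gives

$$G(L)\ge G_0(L)+\varepsilon^{p+2}(M-C).\tag{5}$$

With Lemma 3.4, this proves points 1 and 2 of Theorem 3.1. It also shows that **$M\le CL$ in general, and $M\le C$ if $\rho$ is round**.

From (3) and the definition of $\mathfrak D$, we get

$$\ell(B(x,\varepsilon))\le C\varepsilon\big(1+\mathfrak D(B(x,C\varepsilon))\big),\qquad (d/h)^p(x)\le C\big(1+\mathfrak D(B(x,\varepsilon))\big),\tag{6}$$

the second bound being for $x\in\overline\Omega$.

To handle the boundary, let $\Omega_s=\{d_{\mathfrak g}(\cdot,\Omega)<s\}$. Fix $a>0$ such that the curves $\partial\Omega_s$, $0<s\le4a$, form a smooth collar. Let $\widetilde\Sigma$ be the union of $\Sigma$ and the **exterior layers** $\partial\Omega_{(2k-1)\varepsilon}$, for $k\geq 1$ and $(2k-1)\varepsilon\le4a$. For a large constant $C_0$, put

$$t(x)=C_0\big(\mathfrak D(B(x,C_0\varepsilon))^{1/3}+\varepsilon\big).$$

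**Lemma 3.6.** *Let $x\in\Omega_{3a}$ and $h=h(x)$, and suppose that $t=t(x)\le1/10$. In $B(x,10h)$:*

*(a) $d\le(1+t)h$ on $\overline\Omega$, and $d(\cdot,\widetilde\Sigma)\le(1+t)h$ everywhere;*

*(b) the points of $\Sigma$ are at distance at least $(1-t)h$ from $\mathbb R^2\setminus\Omega$;*

*(c) two points $y,y'\in\widetilde\Sigma$ with $|y-y'|\le2(1-t)h$ are joined by a continuum in $\widetilde\Sigma$ that lies in $\overline B(z,h)$ for every $z$ such that $y,y'\in\overline B(z,(1-t)h)$.*

*Proof.* In each case, failure forces $\mathfrak D(B(x,C_0\varepsilon))\ge ct^3$, which is impossible for large $C_0$. Note that $h(\cdot)/h(x)=1+O(\varepsilon)$ in the region concerned.

If (a) fails at $z\in\overline\Omega$, then $d\ge(1+t/2)h$ on $\Omega\cap B(z,th/2)$, a set of area at least $ct^2h^2$. Outside $\Omega$, the exterior layers give (a).

If (b) fails, there is $z\notin\Omega$ with $d(z)<(1-t)h$. Then $N(z',s)\ge1$ for $|z'-z|<th/3$ and $1-2t/3<s/h<1-t/3$. A fixed proportion of these $z'$ lie outside $\Omega$.

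For (c), suppose first that $y,y'\in\gamma(\mathcal T)$, and take the path joining them in $\mathcal T$. If its image leaves $\overline B(z,h)$, then $N(z',s)\ge2$ in the same range of $(z',s)$.

These arguments also work with $t/2$ in place of $t$, so (c) extends to $\Sigma$ by approximation. If one of the points is on an exterior layer, (b) with $t/2$ shows that both are on the same layer. That layer has bounded curvature, and (c) follows. ∎

### 3.4 Blow-ups and proof of Theorem 3.2

A *blow-up* at points $x_n\in\Omega_{3a}$ is a local Hausdorff limit of $(\widetilde\Sigma-x_n)/h(x_n)$. It is *without defect* if $\mathfrak D(B(x_n,\Lambda\varepsilon))\to0$ for every $\Lambda$. We identify $\mathbb R^2$ with $\mathbb C$, so that a line field $\pm\nu$ is described by $\nu^2$.

**Lemma 3.7.** *Let $S$ be a blow-up without defect. Off a discrete set of "poles", there is a line field $\pm\nu$, equal almost everywhere to $\pm\nabla d(\cdot,S)$, with the following properties.*

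*(a) A unit disc contains at most $C$ poles.*

*(b) The field is locally $C/s$-Lipschitz at distance at least $s\in(0,1]$ from the poles.*

*(c) The degree of $\nu^2$ around a pole is $1$ or $2$.*

*(d) If there is no pole, $S$ is a family of parallel lines with spacing $2$.*

*Proof.* Write $d_S=d(\cdot,S)$. By Lemma 3.6, $d_S\le1$. Moreover, two points of $S$ at distance less than $2$ are joined in $S$ within the intersection of all closed unit discs containing them. Call this the *lens property*.

The set $S$ has zero area. Indeed, by (6) and connectedness, the $s$-neighbourhoods of the rescaled sets have area $O(s)$ locally.

By the lens property, a point with $d_S<1$ has a unique nearest point, so $S$ has reach at least $1$. Call *ray* a unit segment $[y,y+v]$ with $y\in S$ and $d_S(y+v)=1$. By Federer (1959, Theorem 4.8), each point with $0<d_S<1$ is interior to exactly one ray. The directions of the rays issued from $y\in S$ are the unit vectors of a closed convex cone.

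This cone contains a line. Otherwise, there would be a direction in which $d_S$ decreases at a fixed rate near $y$, off $S$, and $S$ would have interior points. So the directions form an antipodal pair, a closed half-circle or the whole circle.

The same alternatives hold for the directions from a point $z$ with $d_S(z)=1$ to its nearest points. These directions lie in no open half-circle, because $z$ maximizes $d_S$. By the lens property, the short arc between two non-antipodal ones consists of such directions.

Call a point a *pole* if its directions contain a half-circle. At any other point, the rays through it lie on one line and extend on both sides. This defines $\pm\nu$, which is constant along that line until a pole is met. Two such lines cannot cross before meeting a pole, which gives (b) and (d).

The rays issued from a pole fill a unit half-disc. A point lies in at most two such open half-discs, since a ray has two ends. This gives (a).

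For (c), the case of the whole circle is clear. Otherwise, say that the field is radial on the lower half of a small disc about the pole. It is nowhere vertical on the open upper half. Indeed, a vertical line of the field would either cross the horizontal diameter away from the pole or give the pole an additional direction. So the field turns by $\pi$ on the lower half-circle and by $0$ on the upper one. ∎

Let $Q$ be the mollification of $(\nabla d(\cdot,\widetilde\Sigma))^2$ at scale $\sigma\varepsilon$, where $\sigma$ is a small constant. Put $Z=\{x\in\Omega_{2a}:|Q(x)|\le1/2\}$. Say that $x\in\Omega_a$ is **$\Lambda$-regular** if

$$B(x,\Lambda\varepsilon)\cap Z=\emptyset\quad\text{and}\quad\mathfrak D(B(x,\Lambda\varepsilon))\le1/\Lambda.$$

A *regular sequence* is a sequence of $\Lambda_n$-regular points with $\Lambda_n\to\infty$. A property that holds eventually along every regular sequence holds at all $\Lambda$-regular points once $\Lambda$ and $L$ are large.

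**Proposition 3.8.** *The points of $\Omega_a$ that are not $\Lambda$-regular are covered by $C(\Lambda)M$ discs of radius $\varepsilon$. Blow-ups along regular sequences are families of parallel lines with spacing $2$.*

*Proof.* Let $\Pi$ be a smooth map from $\mathbb C$ to the closed unit disc with $\Pi(q)=q/|q|$ for $|q|\ge1/2$. Let $J$ be the Jacobian determinant of $\Pi\circ Q$. Then $|J|\le C\varepsilon^{-2}$, and $J=0$ on $\Omega_{2a}\setminus Z$.

Along a blow-up without defect, the gradients of the distance functions converge almost everywhere. Hence the rescaled $Q$ converge locally uniformly. By Lemma 3.7, they are eventually within $1/4$ of $\nu^2$ outside the $C\sigma$-neighbourhood of the poles, on any bounded set.

The components $W$ of this neighbourhood have diameter at most $C\sigma$. By the degree formula, $\int_WJ\ge\pi$ in rescaled coordinates. So, locally, $Z$ is contained in the sets $W$ and meets each of them. In particular, regular sequences produce no pole, which proves the second assertion.

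Choose $\sigma\ll\sigma'\ll1$. By compactness, there is $\Lambda_1$ with the following property. If $x\in Z$ and $\mathfrak D(B(x,\Lambda_1\varepsilon))\le1/\Lambda_1$, then the component $V$ containing $x$ of the $\sigma'\varepsilon$-neighbourhood of $Z$ has diameter at most $h(x)$, and $\int_VJ\ge\pi$. Here we use Lemma 3.7(a), and the fact that each $W$ lies in a single such component.

The points where $\mathfrak D(B(x,\Lambda_1\varepsilon))>1/\Lambda_1$ are covered by $CM$ discs of radius $\varepsilon$. They contribute at most $CM$ to $\int|J|$.

Near any other point of $\partial\Omega_{2a}$, only exterior layers are present, by Lemma 3.6(b). There, $|Q|$ is close to $1$ and $|\nabla Q|\le C$. Since $|\nabla Q|\le C/\varepsilon$ everywhere, Stokes' formula gives $|\int_{\Omega_{2a}}J|\le CM$.

Consequently there are at most $CM$ components $V$ as above, and $Z$ is covered by $CM$ discs of radius $\varepsilon$. The first assertion follows. ∎

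Theorem 3.2 follows from Proposition 3.8 and the bounds on $M$.

### 3.5 The Euler–Lagrange equation and the strands

In the rest of the paper, we assume that $M\le L^{1/2}$. This holds in the round case. When it fails, point 3 of Theorem 3.1 already follows from (5).

Let $\pi_\Sigma$ be the projection on $\Sigma$, which is defined almost everywhere. Let $\tau$ be the unit tangent, and write $\operatorname{div}_\tau\xi=\langle D\xi\,\tau,\tau\rangle$. The next lemma is a form of the equation of Delattre and Fischer (2020), with a lower bound on the multiplier.

**Lemma 3.9.** *There is $\lambda_*\ge c\varepsilon^{p+1}$ such that, for every smooth vector field $\xi$,*

$$\lambda_*\int\operatorname{div}_\tau\xi\,d\ell=p\int_\Omega d^{p-1}\langle\nabla d,\xi\circ\pi_\Sigma\rangle\rho.\tag{7}$$

*Proof.* If $\int\operatorname{div}_\tau\xi\,d\ell<0$, then $(\mathrm{id}+s\xi)(\Sigma)$ is admissible for small $s>0$. Its cost is at most $\int_\Omega|x-\pi_\Sigma(x)-s\xi(\pi_\Sigma(x))|^p\rho$. So the right side of (7) is nonpositive. Both sides being linear in $\xi$, (7) holds with some $\lambda_*\ge0$.

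Take $\xi=\mathrm{id}$, use $\pi_\Sigma(x)=x-d\nabla d$, and integrate by parts. With $\mathbf n$ the outer normal,

$$\frac{\lambda_*\ell(\mathbb R^2)}{\varepsilon^p}=\int_{\partial\Omega}(d/h)^pw\langle x,\mathbf n\rangle-\int_\Omega(d/h)^p\big((p+2)w+(p+1)\langle x,\nabla w\rangle\big).$$

Since $M\varepsilon\to0$, the non-regular points contribute $o(1)$ to both integrals, by (6) and Proposition 3.8. Hence $(d/h)^p$ tends weakly to $1/(p+1)$ in $\Omega$. By Lemma 3.6(a) and (b), it tends to $1$ in $L^1(\partial\Omega)$. The right side therefore tends to $pA/(p+1)$. Finally, $\ell(\mathbb R^2)\le L$. ∎

**Lemma 3.10.** *Along a regular sequence, in any fixed rescaled box, the part of $\widetilde\Sigma$ near each limit line is a Lipschitz graph whose slope tends uniformly to $0$.*

*Proof.* Use rescaled coordinates $(z_1,z_2)$ in which the line is $\{z_2=0\}$. By Lemma 3.6(b), the part in question lies either in an exterior layer, and we are done, or in $\Sigma$. Consider the second case.

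The points of $\Omega$ projecting on this part lie within distance $2$ of it. Indeed, by Lemma 3.6(a), a longer projection segment would leave $\Omega$. It would do so almost perpendicularly, since the exterior layers are then among the limit lines. It cannot re-enter $\Omega$, because $\sup_\Omega d\to0$.

Let $\ell$ now denote the rescaled length measure of this part. It is locally bounded by (6). By (7),

$$\Big|\int\operatorname{div}_\tau\xi\,d\ell\Big|\le\int|\xi|\,dH,\qquad H(\{|z_1-b|\le s\})\le Cs+o(1),$$

where $H$ is a bounded multiple of the projection of Lebesgue measure. The bound on $H$ is locally uniform in $b$. We use three test fields, cut off in $z_2$ away from the line.

First, $\xi=\chi(z_1)z_2e_2$ shows that $\int\tau_2^2\,d\ell\to0$ locally.

Next, take $\xi=\chi(z_1)\beta(z_2)e_2$, where $\chi\geq0$ is a cutoff at a fixed scale $s$, $|\beta|\le1$ and $\beta'\ge0$. We get $\int\chi\beta'\tau_2^2\,d\ell\le Cs+o(1)$, uniformly in $\beta$. By the coarea formula, $\sum_{z_2=b}\chi|\tau_2|\le Cs+o(1)$ for almost every $b$. As $s$ is arbitrary, the essential supremum of $|\tau_2|$ tends to $0$ locally.

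Finally, take $\xi=\beta(z_1)e_1$. It shows that $b\mapsto\sum_{z_1=b}|\tau_1|$ has essential variation at most $Cs+o(1)$ on intervals of length $s$. This sum equals $k(b)(1+o(1))$, where $k(b)$ is the number of crossings of $\{z_1=b\}$, counted with multiplicity. So $k$ is almost everywhere constant.

Integrating (3) over radii in $[1/4,1/2]$ gives $\ell(\{0\le z_1\le10\})\le11+o(1)$. Hence $k=1$.

By Lemma 3.6(c), our part contains an arc crossing a slightly larger box from left to right. Since $k=1$, this arc is a graph with small slope and carries all the length. What remains is a relatively open subset of $\Sigma$ of length zero, hence empty. ∎

We call these graphs **strands**. Fix a large $\Lambda_0$ such that, at every $\Lambda_0$-regular point $x$, the quantity $t(x)$ is small and the following holds. In a square of side about $200h(x)$ around $x$, the set $\widetilde\Sigma$ consists of strands with slope at most $1/100$, each within $h(x)/100$ of one of a family of lines with spacing $2h(x)$.

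Let $P$ be a maximal $\varepsilon$-separated set of points of $\Omega_a$ that are not $\Lambda_0$-regular. Then $\operatorname{Card}(P)\le CM$.

### 3.6 Chains

**Lemma 3.11.** *If $y\in\widetilde\Sigma$ is $\Lambda_0$-regular, its $\mathfrak g$-distance to each of the two adjacent strands lies between $2\varepsilon(1-C_1t(y))$ and $2\varepsilon(1+C_1t(y))$.*

*Proof.* Take $h(y)$ as unit length, and write $t=t(y)$. The lower bound follows from Lemma 3.6(c).

Let $S_0$ be the strand of $y$ and $S_1$ the one above it. Above $S_0$, the function $d(\cdot,S_0)$ increases vertically at rate at least $1/2$. So its level set at height $1-t$ is a continuous graph.

By connectedness, some point $z$ of this graph has a nearest point in $S_0$ weakly to the left of $y$ and another weakly to the right. By Lemma 3.6(c), $|z-y|\le1$. The point $z+5te_2$ is at distance more than $1+t$ from $S_0$. By Lemma 3.6(a), it is within $1+t$ of $S_1$. Hence $d(y,S_1)\le2+6t$. ∎

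A **chain** is a sequence $y_0,y_1,\dots$ of $\Lambda_0$-regular points of $\widetilde\Sigma$ that crosses successive strands without turning back, with

$$d_{\mathfrak g}(y_j,y_{j+1})\le2\varepsilon(1+C_1t(y_j)).$$

By Lemma 3.11, a chain can be started in either direction, and continued while it stays in the regular set.

A **chord of size** $T=2\varepsilon n$ is the minimizing geodesic from $y_0$ to $y_n$. We require that $T\le c$ and that $B(y_0,C_2T)\subset\Omega_a\setminus P$, where $C_2$ is a large constant. Set

$$\eta(T)=(M\varepsilon/T)^{1/3}.$$

**Lemma 3.12.** *Two consecutive chords of a chain, with sizes comparable to $T$, meet with a turning angle at most $C\eta(T)^{1/2}$. Two chords with sizes comparable to $T$, issued from $y$ and $y'$ with $|y-y'|\le T$, have unoriented initial directions that differ by at most*

$$C\big(\eta(T)+|y-y'|/T\big)^{1/2}.$$

*All chords of size at least $T$ issued from the same point have unoriented initial directions within $C\eta(T)^{1/2}$ of each other.*

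*Proof.* It is enough to treat size ratios at most $4$, the other cases following by comparison with intermediate sizes. Work in a ball of regular points containing the chords. Locally, the strands can be labelled by consecutive integers, uniquely up to a sign and a shift. The ball is simply connected, so there is a global labelling $k$.

If $n$ points have distinct labels, their balls of radius $C_0\varepsilon$ have bounded overlap. By Hölder's inequality, the sum of $t$ over these points is at most $Cn(M/n)^{1/3}$. So $n$ steps of a chain have $\mathfrak g$-length at most $2\varepsilon n(1+C(M/n)^{1/3})$.

Conversely, suppose that $|k(z)-k(z')|=n$. The geodesic from $z$ to $z'$ contains $n$ non-overlapping arcs joining consecutive labels. By Lemma 3.11,

$$d_{\mathfrak g}(z,z')\ge2\varepsilon n\big(1-C(M/n)^{1/3}\big).\tag{8}$$

Two consecutive chords thus form a path whose length exceeds the distance between its ends by at most $C\eta(T)T$. Comparison of small geodesic triangles gives the first assertion.

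For the second, take a chord from $y$ along which the labels move oppositely to those of the chord from $y'$. Since $|k(y)-k(y')|\le C|y-y'|/\varepsilon$, inequality (8) applies to their far ends with an additional error $C|y-y'|$. So these two chords are almost opposite, with the stated error. Taking $y'=y$ compares the auxiliary chord with any other chord from $y$.

The last assertion follows by summing over dyadic sizes. ∎

**Lemma 3.13.** *Let $\omega,D\in(0,1]$ and $D\le s_1\le C$. Let $\zeta:[0,s_1]\to\Omega_{a/2}$ be a unit-speed geodesic that extends a chord of size comparable to $\omega D$ and satisfies*

$$d(\zeta(s),P)\ge\omega(D+s)\quad\text{for all }s.$$

*Put $\Theta=\omega^{-1}\eta(\omega D)^{1/2}$, and suppose that $\Theta\le c\omega$. Then there is a chord of size comparable to $\omega s_1$, issued from a point within $C\Theta s_1$ of $\zeta(s_1)$, whose direction is within $C\Theta$ of $\zeta'(s_1)$.*

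*Proof.* Continue the chain. Cut it into chords whose size is a small multiple of $\omega(D+s)$, where $s$ is the length already travelled. At each chord, $D+s$ is multiplied by at least $1+c\omega$. By Lemma 3.12, the turning angles therefore add up to at most $C\Theta$.

By continuous dependence for the geodesic flow, the broken geodesic stays within $C\Theta s$ of $\zeta(s)$, and its direction stays within $C\Theta$ of $\zeta'(s)$. Since $\Theta\le c\omega$, it remains at distance at least $\omega(D+s)/2$ from $P$, and the construction can go on. Adjust the last chords so that the total length is $s_1+O(\varepsilon)$, and take one more chord. ∎

The intersections of a normal geodesic of $\partial\Omega$ with the exterior layers form a chain. So Lemma 3.13 applies to inner normals started on a layer at distance about $a/4$ from $\Omega$, with $D=a/8$.

### 3.7 End of the proof of Theorem 3.1

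Parametrize $\partial\Omega$ by $\mathfrak g$-arclength $y$, and let $E(y,s)$ be the inner normal geodesic. Let $j(y,s)$ be the signed Jacobian of $E$. It satisfies $j_{ss}+\mathcal Kj=0$ and $j(y,0)=1$, where $\mathcal K$ is the Gauss curvature. A point $E(y,s)$ is *focal* for this normal if $j(y,s)=0$.

Let $\varsigma(y)$ be the cut distance and $z(y)=E(y,\varsigma(y))$ the cut point. We use two classical facts: $\varsigma$ is continuous, and $z(y)$ is either focal or reached by another minimizing normal.

**Lemma 3.14.** *If $\rho$ is not round, some point of $\Omega$ is reached by two distinct minimizing normals that are not focal there and do not arrive from opposite directions.*

*Proof.* Suppose that there is no such point. Let $Y=\{y:j(y,\varsigma(y))=0\}$, a compact set.

*The cut distance is constant.* Near $y_0\in Y$, the first focal distance $F$ is smooth, and $F=\varsigma$ on $Y$. The curve $E(y,F(y))$ has speed $|F'|$. Suppose that $F'(y_0)\ne0$. Following a nearby normal with smaller $F$ up to its focal point, and then the focal curve, we reach $z(y_0)$ with length $\varsigma(y_0)$. This path is minimizing, so it is a geodesic. It is tangent at its end to the normal from $y_0$, hence equal to it, which is absurd. Thus $F'=0$ on $Y$, and $\varsigma(Y)$ is a null set by Sard's theorem.

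If $z(y)\notin z(Y)$, all minimizing normals to $z(y)$ are non-focal. So there are exactly two, and they are opposite. Near $z(y)$, the distance to $\partial\Omega$ is $\min(\phi_1,\phi_2)$ with smooth $\phi_i$. The cut locus is the curve $\{\phi_1=\phi_2\}$, and $\nabla\phi_1=-\nabla\phi_2$ along it. Hence $\phi_1$ is constant on this curve, and $\varsigma$ is constant near $y$.

The range of $\varsigma$ is therefore a null set. By continuity, $\varsigma\equiv R$ for some $R$.

*All cut points are focal.* Now $z=E(\cdot,R)$ is smooth, with $z'=0$ exactly on $Y$. So $\mathcal H^1(z(Y))=0$, and the preceding local description holds for almost every $y\notin Y$.

At such a point, the two values of $j_s/j$ are the curvatures of one curve with respect to opposite normals, so they are opposite. Both are bounded above, because $(j_s/j)_s\le-\mathcal K$. Hence $|j_s|\le Cj$ at $s=R$ on $\partial\Omega\setminus Y$. Since $j$ and $j_s$ do not vanish together, $\partial\Omega\setminus Y$ is closed as well as open.

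If $Y$ were empty, the same cancellation would give $\int j_s(y,R)\,dy=0$. However, $-j_s(y,0)$ is the geodesic curvature of $\partial\Omega$, and the Gauss–Bonnet formula gives

$$\int j_s(y,R)\,dy=\int j_s(y,0)\,dy-\int_\Omega\mathcal K\,d\mathrm{area}_{\mathfrak g}=-2\pi.$$

So $Y=\partial\Omega$, and $z$ is a constant $o$. All normals reach $o$ at time $R$, without an earlier cut point. Since $j_s(y,R)\ne0$, their arrival directions parametrize the unit circle diffeomorphically. Thus $\rho$ is round. ∎

*Proof of point 3 of Theorem 3.1.* Let $z_0$ be given by Lemma 3.14. Each $z$ near $z_0$ lies on two normals, close to the two given ones, which cross at an angle bounded away from $0$ and $\pi$.

Extend the two given normals backwards to distance $a/2$. Along each of them, $E$ is a diffeomorphism onto a thin tube. Therefore the set of $z$ for which one of the two normals passes within $C\omega$ of a given point has area $O(\omega)$. As $\operatorname{Card}(P)\le CM$, we can choose $z$ so that both normals satisfy the distance condition of Lemma 3.13 with $\omega=c/M$.

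We then have $\Theta/\omega\le C(M^{14}\varepsilon)^{1/6}$. If $M^{14}\varepsilon$ were small, Lemma 3.13 would give two chords of size comparable to $\omega$, issued within $C\Theta$ of $z$ and almost parallel to the two normals. By Lemma 3.12, these chords would be almost parallel to each other, a contradiction.

Hence $M\ge cL^{1/14}$, and (5) concludes the proof. ∎

## 4 An application: spirals

In this section $\rho$ is round, so that $M$ and $\operatorname{Card}(P)$ are bounded. The coordinates $(r,\theta)$ extend to the collar, where the exterior layers are circles $r=\text{const}$.

Call a sequence of chords *long* if $T/\varepsilon\to\infty$. By Lemma 3.12, all long chords issued from the same points have asymptotically the same unoriented direction.

**Proposition 4.1.** *Long chords issued from points $y_n\to y_\infty\in\overline\Omega\setminus\{o\}$ are asymptotically radial.*

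*Proof.* Put $D_n=\min(1,d(y_n,P))$, so that $D_n/\varepsilon\to\infty$. We may assume that the points of $P$ converge, and that all ratios of the distances considered converge in $[0,\infty]$.

*Case 1: $D_n$ stays bounded below.* Here we allow any $y_\infty\in\Omega_{a/8}\setminus\{o\}$. Choose $x$ arbitrarily close to $y_\infty$, such that the radial geodesic from $\partial\Omega_{a/2}$ to $x$ avoids the limit of $P$. Lemma 3.13, with fixed $\omega$, gives asymptotically radial long chords at points tending to $x$.

Replace them by chords of size comparable to $D_n$ issued from the same points. By Lemma 3.12, the long chords from $y_n$ are radial up to $C|x-y_\infty|^{1/2}+o(1)$.

*Case 2: $D_n\to0$.* We argue by induction on the number of pairs of points of $P$ whose distance divided by $D_n$ tends to infinity. Let $P'$ consist of the points of $P$ at distance $O(D_n)$ from $y_n$. Put

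$$D_n^*=\min\big(1,d(y_n,P\setminus P')\big),$$

so that $D_n^*/D_n\to\infty$. Fix a small $\beta>0$.

After rescaling by $D_n$ about $y_n$, the set $P'$ has a finite limit. Choose $y_n'\in\widetilde\Sigma$ within $\beta D_n$ of $y_n$, whose rescaled limit lies on no line through two distinct points of that finite set. By Lemma 3.12, passing from $y_n$ to $y_n'$ changes the direction of long chords by at most $C\beta^{1/2}+o(1)$.

One of the two limiting half-lines in this direction avoids the limit of $P'$. Extend a chord in the corresponding sense to a geodesic $\zeta$ of length $\beta D_n^*$. For some $\omega>0$ independent of $n$,

$$d(\zeta(s),P)\ge\omega(D_n+s).$$

For $s=O(D_n)$, this follows from the choice of the half-line. For larger $s$, the geodesic moves away from $P'$ at a linear rate, and it stays at distance at least $D_n^*/2$ from $P\setminus P'$.

Lemma 3.13 applies with $\Theta\to0$. It gives long chords at points $y_n''$ whose distance to $P$ is comparable to $D_n^*$. Their direction differs from that at $y_n'$ by at most $C\beta+o(1)$.

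If $D_n^*$ stays bounded below, Case 1 applies at $y_n''$. Otherwise, some pair of points of $P$ is at distance comparable to $D_n^*$. This pair is counted for $y_n$ but not for $y_n''$, so the induction hypothesis applies at $y_n''$.

In both cases, the long chords from $y_n$ are radial up to $C\beta^{1/2}+o(1)$. Let $\beta\to0$. ∎

*Proof of Theorem 3.3.* By Lemma 3.6(b), $\Sigma\setminus\Omega$ is covered by boundedly many discs of radius $\varepsilon$. Since $\Sigma$ is connected, $\Sigma\subset\Omega_{C\varepsilon}$. Point 1 then follows from Proposition 3.8 and Lemma 3.10. We prove point 2, with $\delta$ small.

*The strands are almost circular.* Consider a regular sequence $y_n\in\widetilde\Sigma$ with $r(y_n)\ge\delta$, converging to a point of $\overline\Omega$. Its blow-up is a family of parallel lines. For fixed $k$, the chords with $k$ steps are asymptotically normal to these lines. By Lemma 3.12, their direction differs from that of long chords by at most $Ck^{-1/6}$.

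Proposition 4.1 shows that the lines are orthogonal to the radial direction. Farther out in the collar, the strands are exact circles.

By Lemma 3.10 and Proposition 3.8, there are thus at most $K$ *exceptional discs*, of radius $\varepsilon$, with the following property. Near every point of $\widetilde\Sigma\cap\Omega_a\cap\{r\ge\delta\}$ outside these discs, the strands are graphs $r=\varphi(\theta)$ with $|\varphi'|\le\delta$. Consecutive strands differ in $r$ by between $2\varepsilon(1-\delta)$ and $2\varepsilon(1+\delta)$. Below, $K$ may increase from line to line.

*The return map.* Choose $\theta_0$ so that the radial segment $\{\theta=\theta_0,\ r\ge\delta\}$ stays $2\varepsilon$ away from the exceptional discs. List the points $y_0,y_1,\dots$ of $\widetilde\Sigma$ on this segment by decreasing $r$, starting from an exterior layer at distance about $a/2$ from $\Omega$.

For $r(y_i)\ge20\delta$, follow the strand from $y_i$ as $\theta$ increases by $2\pi$. The coordinate $r$ changes by at most $2\pi\delta$. Call $i$ *complete* if this turn meets no exceptional disc. It then ends at some $y_{i+m(i)}$.

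Distinct turns do not overlap before reaching an exceptional disc. Each incomplete turn ends with a piece of length $\varepsilon$ near such a disc. By (6), there are at most $K$ incomplete indices. The same holds for turns followed backwards.

Since turns do not cross, the return map is increasing. It is a bijection from the complete indices at most $i$ onto the backward-complete indices at most $i+m(i)$. Comparing cardinalities gives $|m(i)|\le K$.

If $i$ and $i+1$ are both complete, their turns remain adjacent, because adjacency is an open and closed condition in $\theta$. Hence $m(i+1)=m(i)$.

If $y_i\in\Sigma$, then $m(i)\ne0$. Otherwise, the turn would be a closed curve that is both open and closed in $\Sigma$. It would equal $\Sigma$, contradicting $\sup_\Omega d\to0$.

*Conclusion.* The complete indices with $y_i\in\Sigma$ form at most $K$ intervals of integers. On each interval, $m(i)$ is a nonzero constant $m$. The turns $i,i+m,i+2m,\dots$ join up, so the turns of this interval form at most $|m|$ graphs $r=\varphi(\theta)$. The values $\varphi(\theta)$ and $\varphi(\theta+2\pi)$ are separated by $|m|$ consecutive gaps. This gives the pitch estimate, after changing the sign of $m$.

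Let $l(s)$ be the Euclidean length of the circle $\{r=s\}$. By the coarea formula, $\int_0^Rl=\int_\Omega|\nabla r|=A$. Turn $i$ has length at least $l(r(y_i))-C\delta$. The complete turns in $\Sigma$ therefore have total length at least

$$\frac{A-C\delta}{2\varepsilon(1+\delta)}-CK\ge(1-C\delta)L.$$

Replacing $\delta$ by $\delta/C$ ends the proof. ∎

## 5 Examples

### 5.1 Uniform distribution on a disc

A constant density is round exactly when $\Omega$ is a disc. For the unit disc and $p=2$, in each of the three classes,

$$G(L)=\frac{\pi^2}{12L^2}+O(L^{-4}).$$

For every $p\geq1$, the arcs of Theorem 3.3 are approximately Archimedean: each turn changes the Euclidean radius by $m\pi/L$, up to a relative error $\delta$. This includes the irrigation problem, which is the case $p=1$ among connected sets.

For an ellipse that is not a disc, the relative remainder lies between $cL^{-27/14}$ and $CL^{-1}$.

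### 5.2 Non-uniform distributions

A smooth positive radial density on a disc is round, with $r=\int_0^{|x|}w$. For instance, take a standard Gaussian vector conditioned to a centred disc of any radius. Its long principal curves are spirals whose neighbouring strands near $x$ are at distance asymptotically proportional to $L^{-1}e^{|x|^2/6}$.

Symmetry is not necessary. Restrict any smooth positive density to a geodesic disc of its metric $\mathfrak g$, with radius below the injectivity radius, and normalize it. The result is round, and its long principal curves spiral along the geodesic circles.

## References

- D. Aldous and M. Barthelemy (2019). The optimal geometry of transportation networks. arXiv:1902.08786.
- G. Buttazzo, É. Oudet and E. Stepanov (2002). Optimal transportation problems with free Dirichlet regions. In *Variational Methods for Discontinuous Structures*, Birkhäuser, 41–65.
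- S. Delattre and A. Fischer (2020). On principal curves with a length constraint. *Ann. Inst. H. Poincaré Probab. Statist.* 56; arXiv:1707.01326.
- K. Falconer (1985). *The Geometry of Fractal Sets*. Cambridge University Press.
- H. Federer (1959). Curvature measures. *Trans. Amer. Math. Soc.* 93.
- H. Gerlach and H. von der Mosel (2011). On sphere-filling ropes. *Amer. Math. Monthly* 118.
- M. Goldman, B. Merlet, M. Pegon and S. Serfaty (2021). Compactness and structure of zero-states for unoriented Aviles–Giga functionals. arXiv:2112.04959.
- T. Hastie and W. Stuetzle (1989). Principal curves. *J. Amer. Statist. Assoc.* 84.
- P.-E. Jabin, F. Otto and B. Perthame (2002). Line-energy Ginzburg–Landau models: zero-energy states. *Ann. Sc. Norm. Super. Pisa* (5) 1.
- B. Kégl, A. Krzyżak, T. Linder and K. Zeger (2000). Learning and design of principal curves. *IEEE Trans. Pattern Anal. Mach. Intell.* 22.
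- A. Lorent (2012). A simple proof of the characterization of functions of low Aviles Giga energy on a ball via regularity. *ESAIM Control Optim. Calc. Var.* 18.
- X. Y. Lu and D. Slepčev (2016). Average-distance problem for parameterized curves. *ESAIM Control Optim. Calc. Var.* 22.
- S. Mosconi and P. Tilli (2005). Γ-convergence for the irrigation problem. *J. Convex Anal.* 12.
- D. Naiman (1986). Conservative confidence bands in curvilinear regression. *Ann. Statist.* 14.
- L. O'Brien, F. Kobayashi and Y.-H. Kim (2025). Structure of average distance minimizers in general dimensions. arXiv:2503.23256.
- M. Peletier and M. Veneroni (2010). Stripe patterns in a model for block copolymers. *Math. Models Methods Appl. Sci.* 20; arXiv:0902.2611.
- J. V. M. Pimentel (2026). The mean distance to a simple closed curve on the sphere. arXiv:2609.09638.
- P. Tilli (2010). Some explicit examples of minimizers for the irrigation problem. *J. Convex Anal.* 17.
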